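\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gw}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ax}{\mathrm{ax}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Comparing the distance graphs\footnote{2020 AMS subject classification 03E25, 03E35, 05C15, 14P10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\Gamma_{na}$ for the graph on $\R^n$ whose edges are the pairs with distance in the set $a$. For countable $a$ and $m\geq 2$, a countable coloring of $\Gamma_{na}$ yields one of $\Gamma_{mb}$ in ZF+DC only in the obvious cases: either $b$ is bounded away from zero, or $m\leq n$ and finitely many dilates of $a$ cover $b$ near zero. This answers a question of Zapletal in all dimensions above one. No large cardinals are used. In particular, the separation of the rational distance graphs by dimension needs only the consistency of ZF.
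\end{abstract}

\section{Introduction}

For a number $n\geq 1$ and a set $a$ of positive reals, write $\Gamma_{na}$ for the graph on $\R^n$ in which two points are adjacent if their distance lies in $a$. Write $\Delta_n$ for the case $a=\Q^+$. In ZFC, the graph $\Gamma_{na}$ is countably chromatic whenever $a$ is countable \cite{komjath, schmerl}. Without the Axiom of Choice these statements come apart. Zapletal \cite{z:three} conjectured that for every $n$, it is consistent with ZF+DC that $\Delta_n$ is countably chromatic and $\Delta_{n+1}$ is not. Relative to an inaccessible cardinal, this was proved for $n\leq 2$ in \cite{lz}, for $n=3$ in \cite{z:three}, and for all $n$ in \cite{z:distance}; a new treatment appears in \cite{z:solovay}.

Two problems were left in \cite{z:distance}. One is to remove the inaccessible cardinal. The other \cite[Question 1.3]{z:distance} is to determine the pairs of countable sets $a, b$ for which $\Gamma_{na}$ can be colored without coloring $\Gamma_{nb}$, a graph on the same space. Some instances are known, again from an inaccessible cardinal. For example, if $a$ is a sequence converging to zero, then $\Gamma_{na}$ can be colored without coloring $\Delta_1$ \cite{z:closed}. I solve the first problem for the graphs $\Delta_n$ in all dimensions and the second for all $n\geq 2$. The solution also compares graphs in different dimensions.

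Let $\A$ be a countable set of pairs $\langle n, a\rangle$, where $n\geq 1$ and $a$ is a countable set of positive reals. Let $J_m(\A)$ be the ideal on $(0,\infty)$ generated by the intervals $[r,\infty)$ for $r>0$ and by the dilates $\lambda a$ for $\lambda>0$, $\langle n,a\rangle\in\A$, and $n\geq m$. Already in ZF, if the graphs listed in $\A$ are countably chromatic, then so is $\Gamma_{mb}$ for every $b\in J_m(\A)$. Namely, if $b\subseteq [r,\infty)\cup\lambda_1a_1\cup\dots\cup\lambda_la_l$, view $\R^m$ as a subspace of each $\R^{n_j}$. Color a point $z$ by the first rational ball of diameter less than $r$ containing it, together with the $\Gamma_{n_ja_j}$-colors of the points $z/\lambda_j$. The main theorem says that nothing else follows.

\begin{theorem}
\label{maintheorem}
Let $\A$ be as above and let $\kappa$ be an infinite cardinal. Some generic extension has an inner model of $\mathrm{ZF}+\mathrm{DC}_\kappa$ containing $\A$ in which
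\begin{enumerate}
\item $\Gamma_{na}$ is countably chromatic for every $\langle n,a\rangle\in\A$;
\item if $m\geq 2$ and $\R^m$ is covered by countably many sets, then one of them realizes all distances outside a set in $J_m(\A)$;
\item for every $m\geq 2$ and every set $b$ of positive reals, $\Gamma_{mb}$ is countably chromatic if and only if $b\in J_m(\A)$.
\end{enumerate}
\end{theorem}

\noindent The choice $\A=\{\langle n,\Q^+\rangle\}$ gives the conjecture of \cite{z:three} with no additional hypothesis.

\begin{corollary}
Let $n\geq 1$. If ZF is consistent, then so is ZF+DC together with the statement that $\Delta_n$ is countably chromatic and $\Delta_{n+1}$ is not.
\end{corollary}

\noindent The statement $b\in J_m(\A)$ is absolute, since the only useful dilation factors are ratios of elements of $b$ to elements of the sets $a$. This gives the promised characterization.

\begin{corollary}
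Let $n\geq 1$, $m\geq 2$, and let $a,b$ be countable sets of positive reals. The following are equivalent:
\begin{enumerate}
\item in some inner model of ZF+DC of a generic extension, $\Gamma_{na}$ is countably chromatic and $\Gamma_{mb}$ is not;
\item either $m>n$ and $\inf b=0$, or $m\leq n$ and there is no $r>0$ such that finitely many dilates of $a$ cover $b\cap(0,r)$.
\end{enumerate}
\end{corollary}

\noindent For instance, in each dimension above one, either of the distance sets $\{2^{-j}\colon j\in\gw\}$ and $\{3^{-j}\colon j\in\gw\}$ can be colored without the other. By Theorem~\ref{maintheorem}, one can also color all the graphs $\Delta_n$ at once without coloring the graph on the plane whose edges have rational squared length.

The criterion is false for $m=1$. In ZF+DC, a countable coloring of $\Delta_1$ yields one of $\Gamma_{1b}$ for every countable $b$. Indeed, the coset relation of the additive group generated by $b\cup\Q$ is hyperfinite \cite{gj}, so a Borel injection reduces it to the coset relation of $\Q$ \cite{djk}. The injection exists in ZF+DC by Shoenfield absoluteness, and the coloring can be pulled back along it. Thus for $a=\Q^+$ the classification is complete for all $m,n\geq 1$. For general $a$, I leave the case $m=1$ open. I also do not treat the general $\sigma$-algebraic graphs or the nonmeager sets of \cite[Theorem 1.2]{z:distance}.

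The outline of the proof, including the use of generic pairs at a fixed distance, comes from \cite{lz, z:three}. Dimension cannot tell $\Gamma_{na}$ from $\Gamma_{nb}$, so the new task is to describe all interaction between the two halves of such a pair. Section~\ref{independencesection} defines the relevant weakening of mutual genericity. Section~\ref{pairsection} verifies it for generic pairs, by showing that Borel solutions of a bilinear equation on a distance relation come from semialgebraic ones. Section~\ref{preservationsection} proves a preservation theorem over a Cohen extension in place of the Solovay model; for earlier ways of avoiding the inaccessible cardinal in this spirit, see \cite{hs, fatalini, fs}. Section~\ref{posetsection} builds the coloring poset and derives Theorem~\ref{maintheorem}.

The arguments take place in ZFC, with the notation of \cite{jech}. A point of a Polish space is \emph{Cohen generic} if it is generic for the poset of nonempty open subsets of the space. For semialgebraic sets see \cite{bcr}. By quantifier elimination, first order statements about the real field are absolute between real closed subfields of $\R$, and therefore between transitive models. I use this without further mention.

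\section{A weakening of mutual genericity}
\label{independencesection}

A \emph{flat} is a linear subspace of some $\R^k$, identified with the matrix of the orthogonal projection onto it. For a subfield $K\subseteq\R$, a \emph{$K$-flat} is a flat with a basis in $K^k$. The $K$-flats are closed under sums, intersections, and orthogonal complements. The \emph{$K$-hull} $W^K$ of a flat or a vector $W$ is the smallest $K$-flat containing it. The hull of a sum is the sum of the hulls. If $K$ is real closed, then every flat which is semialgebraic over $K$ is a $K$-flat.

Write $F=\R\cap V$. For a point $x\in\R^m$ in a generic extension, $F_x$ denotes the field of reals algebraic over $F(x)$. It is a real closed subfield of $\R\cap V[x]$.

\begin{definition}
Let $V[G_0], V[G_1]$ be generic extensions contained in a common one, and let $x_i\in\R^m\cap V[G_i]$ for $i\in 2$. The extensions are \emph{independent modulo} $\langle x_0,x_1\rangle$ if for every $k$ and all orthogonal vectors $v_0\in\R^k\cap V[G_0]$ and $v_1\in\R^k\cap V[G_1]$, the $F_{x_0}$-hull of $v_0$ is orthogonal to the $F_{x_1}$-hull of $v_1$.
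\end{definition}

\begin{proposition}
\label{productproposition}
Let $V[G_0],V[G_1]$ be independent modulo $\langle x_0,x_1\rangle$. Let $Q_i\in V[G_i]$ be posets, and let $h_i\subseteq Q_i$ be filters mutually generic over $V[G_0,G_1]$. Then $V[G_0][h_0]$ and $V[G_1][h_1]$ are independent modulo $\langle x_0,x_1\rangle$.
\end{proposition}

\begin{proof}
I first show that if $v\in V[G_0][h_0]$ and $w\in V[G_0,G_1][h_1]$ are orthogonal vectors, then $v$ is a linear combination of vectors in $V[G_0]$ orthogonal to $w$. Let $\tau\in V[G_0]$ be a name for $v$, and let $r\in h_0$ force $\tau\perp w$ over $V[G_0,G_1][h_1]$. In $V[G_0]$, let $Y$ be the set of all points $z$ such that for every rational ball $O\ni z$, some condition below $r$ forces $\tau\in O$. Each such ball meets $w^\perp$, so $Y\subseteq w^\perp$. Moreover, $r$ forces $\tau$ into the span of $Y$. Otherwise some $r'\leq r$ forces $\tau$ into a rational ball whose closure misses the span. A descending sequence of conditions below $r'$, chosen in $V[G_0]$ to decide $\tau$ with increasing precision, then yields a point of $Y$ in that closure, which is absurd.

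Now let $v_i\in V[G_i][h_i]$ be orthogonal. Then $v_0$ is a combination of vectors $w_j\in V[G_0]$ orthogonal to $v_1$. By the symmetric statement, for each $j$ the vector $v_1$ is a combination of vectors $w_{jl}\in V[G_1]$ orthogonal to $w_j$. The $F_{x_0}$-hull of $w_j$ is orthogonal to the $F_{x_1}$-hulls of all $w_{jl}$, and so to that of $v_1$. Sum over $j$.
\end{proof}

\noindent Independence will be used through the following formula.

\begin{proposition}
\label{hullproposition}
Let $V[G_0],V[G_1]$ be independent modulo $\langle x_0,x_1\rangle$, and let $K_i$ be fields with $F_{x_i}\subseteq K_i\subseteq\R\cap V[G_i]$. Every $K_1$-flat $W$ satisfies
$$W^{K_0}=(W^{F_{x_1}})^{F_{x_0}}.$$
\end{proposition}

\begin{proof}
The right side is a $K_0$-flat containing $W$, so it contains the left side. For the other inclusion, let $Z=(W^{K_0})^\perp$. Independence, applied to bases of $Z$ and $W$, gives $W^{F_{x_1}}\subseteq (Z^{F_{x_0}})^\perp\subseteq Z^\perp=W^{K_0}$. The second term is an $F_{x_0}$-flat.
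\end{proof}

\section{Pairs at a fixed distance}
\label{pairsection}

Fix $m\geq 2$ and $\eps>0$. Let $E_\eps=\{\langle x,y\rangle\in\R^m\times\R^m\colon |x-y|=\eps\}$, and let $S$ be the sphere of radius $\eps$ around the origin. Either coordinate, together with the difference $y-x$, identifies $E_\eps$ with $\R^m\times S$. Thus both projections are open, and the Kuratowski--Ulam theorem applies to them. Likewise, if $\langle x_0,x_1\rangle\in E_\eps$ is Cohen generic, then for each $i\in 2$ the points $x_i\in\R^m$ and $x_1-x_0\in S$ are mutually Cohen generic.

\begin{theorem}
\label{regularitytheorem}
Let $f_0,f_1\colon\R^m\to\R^k$ be Borel functions such that $f_0(x)\perp f_1(y)$ for comeagerly many $\langle x,y\rangle$ in a nonempty open set $\Omega_0\subseteq E_\eps$. Then there are a nonempty open set $\Omega\subseteq\Omega_0$ and semialgebraic maps $W_0,W_1$ from open subsets of $\R^m$ to flats in $\R^k$ such that for comeagerly many $\langle x,y\rangle\in\Omega$,
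\begin{equation}
\label{solution}
f_0(x)\in W_0(x),\qquad f_1(y)\in W_1(y),\qquad W_0(x)\perp W_1(y).
\end{equation}
\end{theorem}

\noindent The proof passes from the Baire property to continuity and then to smoothness, a route familiar from the theory of functional equations \cite{jarai}. It uses the following facts, in which $H^s$ is the $L^2$ Sobolev space. The first is elementary, and the first two need $m\geq 2$.

\begin{fact}
\label{analysisfact}
\begin{enumerate}
\item For spheres $S',S''$ of positive radii around the origin, addition $S'\times S''\to\R^m$ is a submersion on the dense open set of nonparallel pairs. So images of nonempty open sets have nonempty interior, and preimages of meager sets are meager.
\item If $\chi$ is a smooth function on $S$ and $\sigma$ is the surface measure, then the Fourier transform of $\chi\sigma$ is $O(|\xi|^{-(m-1)/2})$ \cite[Chapter VIII, \S 3]{stein}. So convolution with $\chi\sigma$ maps $H^s$ into $H^{s+1/2}$.
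\item If $s>0$, $u\in H^s$ is bounded and real, and $\varphi$ is smooth with $\varphi(0)=0$, then $\varphi\circ u\in H^s$ \cite[Theorem 2.87]{bcd}. So the continuous functions which are locally in $H^s$ are closed under products, and under quotients with nonvanishing denominator.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{regularitytheorem}]
A \emph{solution} consists of a nonempty open set $\Omega\subseteq\Omega_0$ with projections $U_0,U_1$, numbers $d_0,d_1$, and Baire measurable maps $W_i$ from $U_i$ to the compact space of $d_i$-dimensional flats, such that (\ref{solution}) holds comeagerly in $\Omega$. Solutions exist: shrink $\Omega_0$ so that each $f_i$ is either comeagerly zero or comeagerly nonzero, and use the spans of the values of $f_i$.

Fix a solution with $d_0+d_1$ as large as possible. It remains such if $\Omega$ is shrunk or the maps are changed on meager sets. Call points $x\in U_0$ and $y\in U_1$ \emph{neighbors} if $\langle x,y\rangle\in\Omega$. The first claim holds for every maximal solution, so it can be applied again after each shrinking.

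\begin{claim}
\label{spanclaim}
There are comeager sets $C_i\subseteq U_i$ such that $W_i\restriction C_i$ is continuous and every $x\in C_i$ has the following properties. Its neighbors in $C_{1-i}$ are dense among all its neighbors, and $W_i(x)^\perp$ is the sum of the flats $W_{1-i}(y)$ over its neighbors $y\in C_{1-i}$.
\end{claim}

\begin{proof}
Let $D_i\subseteq U_i$ be dense $G_\delta$ sets on which the maps $W_i$ are continuous. By continuity, $W_0(x)\perp W_1(y)$ holds for all neighbors $x\in D_0$ and $y\in D_1$. Let $W'(x)$ be the orthogonal complement of the sum of $W_1(y)$ over the neighbors $y\in D_1$ of $x$. The map $W'$ is measurable with respect to the $\sigma$-algebra generated by analytic sets, and so it is Baire measurable. For $x\in D_0$ we have $W_0(x)\subseteq W'(x)$. Equality holds comeagerly, since otherwise $W'$ would give a solution with larger $d_0$ on some open set. The same holds with the sides exchanged.

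Apply the Kuratowski--Ulam theorem $\gw$ many times to find comeager sets $C_i\subseteq D_i$ on which the equality holds, and such that comeagerly many neighbors of any point of $C_i$ are in $C_{1-i}$. By continuity, replacing $D_{1-i}$ with $C_{1-i}$ does not change the sum at such a point.
\end{proof}

\noindent Some $k$ neighbors, possibly with repetitions, suffice for the sum. Call them \emph{spanning neighbors} of $x$. I will often use that the dimension of a sum of flats cannot drop under small perturbations.

\begin{claim}
After shrinking $\Omega$ and changing the maps on meager sets, $W_0$ and $W_1$ are continuous.
\end{claim}

\begin{proof}
Call $x\in U_i$ \emph{regular} if $W_i(x')$ has a limit $\bar W_i(x)$ as $x'\in C_i$ tends to $x$. Points of $C_i$ are regular. Observe that
\begin{itemize}
\item[$(*)$] if $x\in U_i$ has regular neighbors $y_1,\dots,y_k$ with $\dim\sum_j\bar W_{1-i}(y_j)\geq k-d_i$, then $x$ is regular.
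\end{itemize}
Indeed, let points $x^l\in C_i$ tend to $x$. For each $j$, they eventually have neighbors in $C_{1-i}$ tending to $y_j$. So every accumulation point of the flats $W_i(x^l)$ is orthogonal to the sum in $(*)$, and must be its orthogonal complement. Compactness gives $(*)$.

Fix $x\in C_0$, its spanning neighbors $y_j\in C_1$, and for each $j$ spanning neighbors $x_{j1},\dots,x_{jk}\in C_0$ of $y_j$. Choose small neighborhoods $N_j$ of $y_j$ so that the inequality in $(*)$ holds for any regular points picked from $N_1,\dots,N_k$. For each $j$, choose neighborhoods $N_{j1},\dots,N_{jk}$ of $x_{j1},\dots,x_{jk}$ in the same way.

Let $x'$ be any point sufficiently close to $x$, and fix $j$. Consider the tuples $\langle u,u_1,\dots,u_k\rangle\in S^{k+1}$ such that $x'+u$ is a neighbor of $x'$ in $N_j$, and each $x'+u+u_l$ is a neighbor of $x'+u$ in $N_{jl}$. They form a nonempty open set. By Fact~\ref{analysisfact}(1), for one of these tuples all points $x'+u+u_l$ are in $C_0$. By $(*)$, the point $x'+u$ is regular. Thus $x'$ has a regular neighbor in each $N_j$, and by $(*)$ again, $x'$ is regular.

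It follows that $\bar W_0$ is defined, and hence continuous, on a neighborhood of $x$. Shrink $\Omega$ accordingly, replace $W_0$ with $\bar W_0$, and repeat the argument for $W_1$.
\end{proof}

\noindent From now on, $W_0(x)\perp W_1(y)$ holds for all neighbors $x,y$. Write $\Pi_i(x)$ for the matrix of the orthogonal projection onto $W_i(x)$.

\begin{claim}
After shrinking $\Omega$, the maps $\Pi_0,\Pi_1$ are of class $C^{k+1}$.
\end{claim}

\begin{proof}
Suppose that $\Pi_1$ is locally in $H^s$, as is the case for $s=0$. Choose $x\in U_0$ with spanning neighbors $x+u_1,\dots,x+u_k$. Let $\chi\geq 0$ be a smooth function on $S$, positive at each $u_j$, such that $x+u$ is a neighbor of $x$ for all $u$ in its support. For $x'$ near $x$ let
$$A(x')=\int_S\Pi_1(x'+u)\chi(u)\,d\sigma(u).$$
The map $A$ is continuous, and it is locally in $H^{s+1/2}$ by Fact~\ref{analysisfact}(2). The matrix $A(x')$ is positive semidefinite and its kernel contains $W_0(x')$. Equality holds at $x$ by the choice of the $u_j$, and so also near $x$. There, write the characteristic polynomial of $A(x')$ as $t^{d_0}\rho(t)$. Then $\rho(0)\neq 0$ and $\Pi_0(x')=\rho(A(x'))/\rho(0)$. By Fact~\ref{analysisfact}(3), $\Pi_0$ is locally in $H^{s+1/2}$ near $x$.

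Shrink $\Omega$ accordingly, exchange the sides, and repeat. After finitely many steps the Sobolev embedding theorem gives the claim.
\end{proof}

\begin{claim}
\label{sphereclaim}
After shrinking $\Omega$, for every $y\in U_1$ the map $W_0$ agrees with a semialgebraic map on the set of neighbors of $y$.
\end{claim}

\begin{proof}
Consider the vector fields $R(y-x)\cdot\nabla_y$, as $R$ ranges over a basis of the skew-symmetric $m\times m$ matrices. For fixed $x$, they span the tangent spaces of the sphere $x+S$. For $r\leq k+1$, let $Z_r(x,y)$ be the span of the columns of all matrices obtained from $\Pi_1(y)$ by applying at most $r$ of these fields. For fixed $y$, the entries of these matrices are polynomials in $x$. Differentiating the identity $\Pi_0(x)\Pi_1(y)=0$ shows that $Z_r(x,y)\perp W_0(x)$.

Shrink $\Omega$ so that each $Z_r$ has constant dimension and the neighbors of each $x\in U_0$ form a connected set. There is $r\leq k$ such that $Z_r=Z_{r+1}$. The derivatives of a local frame of $Z_r$ along $x+S$ then stay in $Z_r$, so $Z_r(x,y)$ does not depend on $y$. It therefore contains $W_1(y')$ for all neighbors $y'$ of $x$, and by Claim~\ref{spanclaim} its constant dimension is $k-d_0$. Hence $W_0(x)=Z_r(x,y)^\perp$ throughout $\Omega$. For fixed $y$, this is semialgebraic in $x$.
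\end{proof}

To finish, choose $y\in U_1$ with spanning neighbors $x_1,\dots,x_k$. For each $j$, choose a neighbor $y_j$ of $x_j$ such that $y_j-x_j$ is not parallel to $y-x_j$. The spheres $y+S$ and $y_j+S$ meet transversally at $x_j$. So for $y'$ near $y$ there is a point $x_j(y')\in (y'+S)\cap(y_j+S)$ which depends continuously and semialgebraically on $y'$, with $x_j(y)=x_j$. For $y'$ in a small ball around $y$, this point is a neighbor of both $y'$ and $y_j$, and
$$W_1(y')=\Bigl(\sum_jW_0(x_j(y'))\Bigr)^\perp.$$
By Claim~\ref{sphereclaim} applied to the points $y_j$, the map $W_1$ is semialgebraic on this ball. Shrink $\Omega$ accordingly, and choose $x\in U_0$ with spanning neighbors $x+u_j$. Then $W_0(x')=(\sum_jW_1(x'+u_j))^\perp$ is semialgebraic on a small ball around $x$. One more shrinking of $\Omega$ completes the proof.
\end{proof}

\begin{corollary}
\label{paircorollary}
If $\langle x_0,x_1\rangle\in E_\eps$ is Cohen generic over $V$, then $V[x_0]$ and $V[x_1]$ are independent modulo $\langle x_0,x_1\rangle$.
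\end{corollary}

\begin{proof}
Let $v_i\in V[x_i]$ be orthogonal vectors. There are Borel functions $f_i$ in $V$ with $v_i=f_i(x_i)$, and they satisfy the assumption of Theorem~\ref{regularitytheorem} on some set $\Omega_0$ in the generic filter. The theorem applies to every nonempty open subset of $\Omega_0$. By genericity, (\ref{solution}) holds at $\langle x_0,x_1\rangle$ for some semialgebraic maps $W_0,W_1$ in $V$. Each $W_i(x_i)$ is an $F_{x_i}$-flat, so it contains the hull of $v_i$.
\end{proof}

\section{A preservation theorem}
\label{preservationsection}

Let $\kappa$ be an infinite cardinal. A \emph{$\kappa$-local poset} is a poset $P$ given by a definition, with parameters in $V$, which behaves as follows in the c.c.c.\ extensions of $V$. Conditions have hereditary cardinality at most $\kappa$. Descending sequences of length at most $\kappa$ have lower bounds. Membership in $P$ and the ordering are absolute between these extensions.

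The following is a variation of the notion of balance from \cite{lz}. The important change is that the balanced condition may depend on a generic point.

\begin{definition}
Let $m\geq 2$ and let $b$ be a set of positive reals. A $\kappa$-local poset $P$ is \emph{$\langle m,b\rangle$-balanced} if for every $p\in P$ there is a name for a condition $p(x)\leq p$, in the extension by a Cohen generic point $x\in\R^m$, such that the following holds in every c.c.c.\ extension. If $\eps\in b$, the pair $\langle x_0,x_1\rangle\in E_\eps$ is Cohen generic over $V$, the extensions $V[G_0],V[G_1]$ are independent modulo $\langle x_0,x_1\rangle$, and $q_i\leq p(x_i)$ are conditions in $V[G_i]$, then $q_0$ and $q_1$ are compatible.
\end{definition}

Assume that $\kappa^{\aleph_0}=\kappa$, and write $\C_\alpha$ for the poset of finite partial functions from $\alpha$ to $2$. Let $G\subseteq\C_{\kappa^+}$ be generic over $V$. For $\alpha<\kappa^+$, the model $V[G\restriction\alpha]$ satisfies $2^{\aleph_0}\leq\kappa$. Every set of hereditary cardinality at most $\kappa$ in $V[G]$ belongs to one of these models, and so does every $\kappa$-sequence of ordinals.

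Let $P$ be a $\kappa$-local poset as evaluated in $V[G]$, and let $H\subseteq P$ be generic over $V[G]$. This adds no $\kappa$-sequences of ordinals. Let $M_P$ be the class of sets hereditarily definable in $V[G][H]$ from $H$ and a $\kappa$-sequence of ordinals. As in the construction of the Solovay model \cite[Chapter 26]{jech}, $M_P$ is a model of ZF. It is closed under $\kappa$-sequences in $V[G][H]$, since $\kappa$ many definitions can be merged into one. Therefore it satisfies $\mathrm{DC}_\kappa$.

\begin{theorem}
\label{preservationtheorem}
Let $m\geq 2$. Let $b\in V[G]$ be a countable set of positive reals such that $P$ is $\langle m,b\rangle$-balanced in $V[G\restriction\alpha]$ for all large enough $\alpha<\kappa^+$. If $\langle X_j\colon j\in\gw\rangle\in M_P$ covers $\R^m$, then some $X_j$ realizes all sufficiently small distances in $b$.
\end{theorem}

\begin{proof}
Suppose not. Then for each $j$, the set $b_j$ of elements of $b$ which are not distances in $X_j$ has infimum zero. The sequence of the sets $b_j$ is in $V[G]$. Fix a definition of the cover from $H$ and a sequence $s\in V[G]$ of ordinals, and write $\dot X_j$ for the sets so defined in the $P$-extension. Let $p\in H$ force that they cover $\R^m$ and that each $\dot X_j$ omits the distances in $b_j$. Let $\psi(q,z,j)$ be the statement ``$q\in P$ and $q\Vdash\check z\in\dot X_j$''. Its other parameters are $s$ and elements of $V$.

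Choose $V'=V[G\restriction\alpha]$ which contains $p$, $s$, $b$ and the sequence of the sets $b_j$, and in which $P$ is $\langle m,b\rangle$-balanced. Fix the name $p(x)$ in $V'$. I will use that a countable atomless poset is forcing equivalent to $\C_\gw$, and that $\C_{\kappa^+}$ absorbs $\C_\beta$ as a factor for every $\beta<\kappa^+$.

Write $V[G]=V'[x][G']$, where $x\in\R^m$ is Cohen generic over $V'$ and $G'\subseteq\C_{\kappa^+}$ is generic over $V'[x]$. In $V[G]$ there are $q\leq p(x)$ and $j\in\gw$ such that $\psi(q,x,j)$ holds. The condition $q$ belongs to $V'[x][G'\restriction\beta]$ for some $\beta<\kappa^+$. By the homogeneity of the remainder forcing, in $V'$ there are a nonempty open set $O\subseteq\R^m$, a condition $r\in\C_\beta$, and a name $\dot q$ such that
$$\langle O,r\rangle\Vdash\ \dot q\leq p(\dot x)\text{ and }\C_{\kappa^+}\Vdash\psi(\dot q,\dot x,j).$$

Choose $\eps\in b_j$ so small that $O\times O$ meets $E_\eps$. Now present $V[G]$ differently, as a $\C_{\kappa^+}$-extension of $V'[x_0,x_1][h_0,h_1]$. Here $\langle x_0,x_1\rangle\in E_\eps\cap(O\times O)$ is Cohen generic over $V'$, and $h_0,h_1\subseteq\C_\beta$ are filters containing $r$ and mutually generic over $V'[x_0,x_1]$. Let $q_i$ be the value of $\dot q$ at $\langle x_i,h_i\rangle$.

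The model $V[G]$ is obtained from $V'[x_i][h_i]$ by adding the Cohen generic point $x_1-x_0$ of a sphere, the filter $h_{1-i}$, and a generic filter on $\C_{\kappa^+}$. So it is a $\C_{\kappa^+}$-extension of $V'[x_i][h_i]$, and $\psi(q_i,x_i,j)$ holds in $V[G]$ for both $i\in 2$. By Corollary~\ref{paircorollary} and Proposition~\ref{productproposition} applied over $V'$, the two models $V'[x_i][h_i]$ are independent modulo $\langle x_0,x_1\rangle$. By the balance assumption, $q_0$ and $q_1$ have a common lower bound. It is below $p$ and forces $x_0,x_1\in\dot X_j$, although $|x_0-x_1|\in b_j$. This contradicts the choice of $p$.
\end{proof}

\section{A coloring poset}
\label{posetsection}

\begin{theorem}
\label{posettheorem}
Let $n\geq 1$, let $a$ be a countable set of positive reals, and let $\kappa$ be an infinite cardinal. There is a $\kappa$-local poset $P_{na}$ for which ZFC proves the following.
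\begin{enumerate}
\item A countable coloring of $\Gamma_{na}$ is definable from the generic filter.
\item Let $2^{\aleph_0}\leq\kappa$ and $m\geq 2$. Let $b$ be the range of a sequence of positive reals converging to zero. If $m>n$, or if $b\cap\lambda a$ is finite for every $\lambda>0$, then $P_{na}$ is $\langle m,b\rangle$-balanced.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Increase $\kappa$ so that $\kappa^{\aleph_0}=\kappa$. Let $P$ be the full support product of the posets $P_{na}$ for $\langle n,a\rangle\in\A$. It is $\kappa$-local, and it is $\langle m,b\rangle$-balanced whenever all its factors are. The model $M_P$ satisfies $\mathrm{ZF}+\mathrm{DC}_\kappa$ and (1).

Suppose that (2) fails for a cover $\langle X_j\colon j\in\gw\rangle$ of $\R^m$. Then for each $j$, the set $D_j$ of distances omitted by $X_j$ is not in $J_m(\A)$. Call the sets $\lambda a$ with $\langle n,a\rangle\in\A$ and $n\geq m$ \emph{relevant}. Each positive real belongs to only countably many relevant sets. Let $\langle j_l\colon l\in\gw\rangle$ list every natural number infinitely often. By recursion choose $\eps_l\in D_{j_l}\cap(0,2^{-l})$, together with a list of the relevant sets containing $\eps_l$, so that $\eps_l$ avoids the first $l$ sets on each earlier list. This is possible as $D_{j_l}\notin J_m(\A)$.

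The set $b=\{\eps_l\colon l\in\gw\}$ has finite intersection with every relevant set. By Theorems~\ref{posettheorem} and~\ref{preservationtheorem}, some $X_j$ realizes all sufficiently small distances in $b$. But $b\cap D_j$ has infimum zero, a contradiction. Finally, (3) follows from (2) applied to color classes, and from (1) with the observation preceding Theorem~\ref{maintheorem}.
\end{proof}

\subsection{The construction}

Fix $n$, $a$, and $\kappa$. As in Zapletal's posets \cite{z:distance, z:closed}, the color of a point will include a neighborhood of the point, and a condition will restrict the colors which may later appear on algebraic sets. Here only spheres and affine subspaces matter, and they are represented by flats in $\R^{n+2}$.

For $Y\subseteq\R^n$, let $[Y]$ be the span of the vectors $\langle 1,y,|y|^2\rangle$ for $y\in Y$, and write $[y]=[\{y\}]$. For $\delta>0$ consider the symmetric bilinear form
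$$\beta_\delta(\langle s,v,t\rangle,\langle s',v',t'\rangle)=ts'+st'-2v\cdot v'-\delta^2ss'.$$
Its value on the vectors associated with points $y,z$ is $|y-z|^2-\delta^2$. Flats $W,W'$ are \emph{adjacent} if $\beta_\delta$ vanishes on $W\times W'$ for some $\delta\in a$. The \emph{axis} of $W$ is the closed set
$$\ax(W)=\{z\in\R^n\colon t=2z\cdot v\text{ for all }\langle 0,v,t\rangle\in W\}.$$
It shrinks as $W$ grows, and it contains every point $z$ such that $[z]$ is adjacent to $W$.

\begin{proposition}
\label{axisproposition}
If $K\subseteq\R$ is a field and $y\in\R^n\setminus K^n$, then $y\notin\ax([y]^K)$.
\end{proposition}

\begin{proof}
Let $W=[y]^K$. Let $Z$ be the set of all $z\in\ax(W)$ such that $\langle 1,z,t\rangle\in W$ for some $t$. It is given by linear equations over $K$. If $z,z'\in Z$, then $\langle 0,z-z',t\rangle\in W$ for some $t$, so $2z\cdot(z-z')=t=2z'\cdot(z-z')$ and $z=z'$. Thus $y\in\ax(W)$ would imply $Z=\{y\}$ and $y\in K^n$.
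\end{proof}

A \emph{color} is a pair $c=\langle O,j\rangle$, where $O\subseteq\R^n$ is a rational open ball and $j\in\gw$. A \emph{colored flat} is a pair $\langle W,c\rangle$ such that $[y]\subseteq W$ for some $y\in O$. It is \emph{free} if $O\cap\ax(W)=\emptyset$. Its $K$-hull is $\langle W^K,c\rangle$. Two colored flats \emph{clash} if their colors are equal and their flats are adjacent. The following observations are used throughout.

\begin{itemize}
\item[(i)] A free colored flat clashes with nothing, and its hulls are free.
\item[(ii)] If $a\subseteq K$ and a colored $K$-flat clashes with $\langle W,c\rangle$, then it clashes with $\langle W^K,c\rangle$. This is because the $\beta_\delta$-annihilator of a $K$-flat is a $K$-flat.
\end{itemize}

\begin{definition}
A condition in $P_{na}$ consists of a field $\supp(p)$ of cardinality at most $\kappa$ with $a\subseteq\supp(p)\subseteq\R$, and a set $p$ of colored $\supp(p)$-flats, such that
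\begin{itemize}
\item[(A)] for every $y\in\supp(p)^n$ there is a color $c$ with $\langle [y],c\rangle\in p$;
\item[(B)] $p$ contains all free colored $\supp(p)$-flats;
\item[(C)] no two elements of $p$ clash.
\end{itemize}
Set $q\leq p$ if $\supp(p)\subseteq\supp(q)$, $p\subseteq q$, and the $\supp(p)$-hull of every element of $q$ belongs to $p$.
\end{definition}

\noindent The ordering is transitive, because $(W^L)^K=W^K$ for $K\subseteq L$. The union of a descending sequence of length at most $\kappa$ is its lower bound. The definition is absolute between c.c.c.\ extensions, so $P_{na}$ is $\kappa$-local. To obtain a condition with support $\Q(a)$, give the countably many points distinct colors and add the free colored flats.

\begin{proposition}
\label{compatibilityproposition}
Let $p_0,p_1$ be conditions with supports $K_0,K_1$. Suppose that for both $i\in 2$, the $K_i$-hull of every element of $p_{1-i}$ belongs to $p_i$. Then every subfield $K\supseteq K_0\cup K_1$ of $\R$ of cardinality at most $\kappa$ is the support of a common lower bound of $p_0,p_1$.
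\end{proposition}

\begin{proof}
Let $d\colon\R^n\to\gw$ be a coloring of $\Gamma_{na}$ \cite{komjath, schmerl}. For each $y\in K^n\setminus(K_0^n\cup K_1^n)$, use Proposition~\ref{axisproposition} to choose a rational ball $O_y\ni y$ disjoint from the axes of $[y]^{K_0}$ and $[y]^{K_1}$. Let $q$ consist of $p_0\cup p_1$, all free colored $K$-flats, and the pairs $\langle [y],\langle O_y,d(y)\rangle\rangle$. Clearly (A) and (B) hold.

The $K_i$-hull of every element of $q$ is in $p_i$. For elements of $p_0\cup p_1$ this follows from the assumption, and all other hulls are free. By (ii), no element of $p_i$ clashes with an element of $q$. The remaining clashes are excluded by (i) and the choice of $d$. So $q$ is a condition below both $p_0$ and $p_1$.
\end{proof}

\noindent The case $p_0=p_1$ shows that for every $y\in\R^n$, the conditions $p$ with $y\in\supp(p)^n$ are dense. Assign to $y$ the first color $c$ such that $\langle [y],c\rangle$ occurs in a condition in the generic filter. By (C) this is a coloring of $\Gamma_{na}$, which proves Theorem~\ref{posettheorem}(1).

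\subsection{The balance proof}

Fix $m$ and $b$ as in Theorem~\ref{posettheorem}(2). A \emph{Nash map} is an analytic semialgebraic map on an open set. Equivalently, it is a $C^\infty$ semialgebraic map \cite[Chapter 8]{bcr}, so the notion is absolute. Let $B\subseteq\R^m$ be an open ball and let $f\colon B\to\R^n$ be a Nash map. Say that $f$ \emph{carries} $\eps$ if $0<\eps<\mathrm{diam}(B)$ and there is $\delta\in a$ such that $|f(z)-f(z')|=\delta$ for all $\langle z,z'\rangle\in E_\eps\cap B^2$.

The analytic manifold $E_\eps\cap B^2$ is connected. Indeed, the pairs with a given difference form a convex set containing a pair whose midpoint is the center of $B$, and the sphere of differences is connected as $m\geq 2$. So $f$ carries $\eps$ as soon as the equality holds on a nonempty open subset of $E_\eps\cap B^2$.

The next proposition is the only place where the assumptions on $b$ are used. Its proof rests on the classical description of screw lines \cite{vns}.

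\begin{proposition}
\label{screwproposition}
A Nash map $f\colon B\to\R^n$ carries only finitely many elements of $b$.
\end{proposition}

\begin{proof}
Suppose that it carries infinitely many; they accumulate at zero. For $z\in B$ and a unit vector $u$, the function $r\mapsto|f(z+ru)-f(z)|^2$ is analytic near zero. Any two of these functions agree at all small carried numbers, so they all have the same germ $\varphi$ at zero.

Fix $z,u$ and let $\gamma(s)=f(z+su)$. Then $|\gamma(s')-\gamma(s)|^2=\varphi(s'-s)$ for small $s,s'$. Differentiating in both variables shows that $\gamma^{(i)}(s)\cdot\gamma^{(j)}(s)$ is constant for all $i,j\geq 1$. A nontrivial linear relation among $\gamma'(0),\dots,\gamma^{(n+1)}(0)$ therefore holds at every $s$. Thus $\gamma$ solves a linear differential equation with constant coefficients, and its coordinates extend to entire functions. They are algebraic, so they have polynomial growth, so they are polynomials. As $|\gamma'|^2$ is constant, $\gamma'$ is constant.

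It follows that $\varphi(r)=\lambda^2r^2$ for some $\lambda\geq 0$, and $\lambda\eps\in a$ for all small carried numbers $\eps$. So $\lambda>0$ and $b\cap\lambda^{-1}a$ is infinite. In addition, the derivative of $f$ multiplies all lengths by $\lambda$, so $m\leq n$. This contradicts the assumptions on $m$ and $b$.
\end{proof}

Now let $p\in P_{na}$. Since $2^{\aleph_0}\leq\kappa$, Proposition~\ref{compatibilityproposition} allows us to strengthen $p$ so that $\supp(p)=F=\R\cap V$. The condition $p(x)$ will color a point by a Nash map which produces it from $x$ and a transcendence basis. This adapts Schmerl's coloring method \cite{schmerl}.

In $V$, fix a countable real closed field $L\subseteq F$ containing $a\cup b$, and a transcendence basis $T$ of $F$ over $L$. A \emph{chart} consists of rational open balls $B\subseteq\R^m$ and $O\subseteq\R^n$, a product $I$ of finitely many (possibly zero) pairwise disjoint rational open intervals, and a Nash map $g\colon B\times I\to O$ defined over $L$. There are countably many charts. Assign distinct colors to them, so that the color of each chart has the form $\langle O,j\rangle$ for its own ball $O$.

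Given a chart and a tuple $t\in I$ with entries in $T$, write $g_t(z)=g(z,t)$. Call $t$ \emph{good} for the chart if $O$ is disjoint from the axis of $[g_t(B)]$ and $g_t$ carries no element of $b$. For $z\in\R^m$ and $\eta\geq 0$ write
$$B_{z,\eta}=\{w\in B\colon |w-z|=\eta\}.$$
If it is nonempty, this set is a point, a spherical cap, or a sphere. As $m\geq 2$, it is a connected analytic manifold.

Let $x\in\R^m$ be Cohen generic over $V$. Let $p(x)$ have support $F_x$ and consist of the elements of $p$, all free colored $F_x$-flats, and all pairs
$$\langle [g_t(B_{x,\eta})],c\rangle,$$
where $c$ is the color of a chart $\langle B,O,I,g\rangle$, the tuple $t$ is good for it, $\eta\in b\cup\{0\}$, and $B_{x,\eta}\neq\emptyset$. Call these last pairs \emph{special}. They are semialgebraic over $F_x$, so they are colored $F_x$-flats. Those with $\eta=0$ color the points. Those with $\eta>0$ reserve colors for the other half of a generic pair at distance $\eta$.

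The coordinates of $x$ are algebraically independent over $F$. Recall that if the entries of a tuple are algebraically independent over a field, then any set semialgebraic over that field which contains the tuple contains a neighborhood of it.

\begin{proposition}
$p(x)$ is a condition below $p$.
\end{proposition}

\begin{proof}
Item (B) is clear. For (A), let $y\in F_x^n\setminus F^n$. Its coordinates are algebraic over $L(x,t)$ for some tuple $t$ of distinct elements of $T$. The implicit function theorem, applied to their minimal polynomials, gives a Nash map $g$ over $L$ on a rational neighborhood $B'\times I'$ of $\langle x,t\rangle$ with $g(x,t)=y$. The $F$-flat $[g_t(B')]$ contains $[y]^F$. By Proposition~\ref{axisproposition}, some rational ball $O\ni y$ misses its axis.

Shrink $B'$ to $B\ni x$ and $I'$ to $I\ni t$ so that the intervals of $I$ are disjoint and $g$ maps $B\times I$ into $O$. By Proposition~\ref{screwproposition}, we can also make the diameter of $B$ smaller than every element of $b$ which $g_t$ carries on $B'$. By analyticity, $[g_t(B)]=[g_t(B')]$, and a number carried on $B$ is also carried on $B'$. So $t$ is good for the resulting chart, and the special pair with $\eta=0$ colors $[y]$.

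Next I show that the $F$-hulls of elements of $p(x)$ are in $p$. Only special pairs need attention. Let $Z$ be the $F$-hull of $[g_t(B_{x,\eta})]$. The set $\{z\colon [g_t(B_{z,\eta})]\subseteq Z\}$ is semialgebraic over $F$, so it contains a neighborhood of $x$. The union of the sets $B_{z,\eta}$ over this neighborhood has nonempty interior. By analyticity $[g_t(B)]\subseteq Z$. So $\langle Z,c\rangle$ is free and belongs to $p$.

For (C), in view of (i) and (ii) it remains to exclude a clash of two special pairs. They have the same color, so they come from the same chart. Suppose then that $t,s$ are good for this chart, $\eta,\eta'\in b\cup\{0\}$, $\delta\in a$, the sets $B_{x,\eta}$ and $B_{x,\eta'}$ are nonempty, and
\begin{equation}
\label{clash}
|g_t(z)-g_s(z')|=\delta\quad\text{for all }z\in B_{x,\eta}\text{ and }z'\in B_{x,\eta'}.
\end{equation}
Let $e=\{j\colon s_j\neq t_j\}$. As the intervals of $I$ are disjoint, the entries of $x$, $t$, and $s\restriction e$ are algebraically independent over $L$. So (\ref{clash}) and the nonemptiness of the two sets survive small changes of $x$ and $s\restriction e$. For fixed $z,z'$, the function $|g_t(z)-g_s(z')|^2$ is analytic in $s\restriction e$ on a product of intervals. It is constant on an open set, so we can move $s\restriction e$ all the way to $t\restriction e$. Therefore,
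$$|g_t(z)-g_t(z')|=\delta\quad\text{for all }x'\text{ near }x,\ z\in B_{x',\eta},\text{ and }z'\in B_{x',\eta'}.$$

\noindent\textbf{Case 1.} $\eta=\eta'=0$. Then $z=z'$ and $\delta=0$, which is impossible.

\noindent\textbf{Case 2.} Exactly one of the numbers, say $\eta$, is positive. Then the pairs $\langle z,z'\rangle$ fill a nonempty open subset of $E_\eta\cap B^2$. So $g_t$ carries $\eta$, contradicting the goodness of $t$.

\noindent\textbf{Case 3.} Both numbers are positive. By Fact~\ref{analysisfact}(1), the map $\langle x',u,u'\rangle\mapsto\langle x'+u,x'+u'\rangle$, where $|u|=\eta$ and $|u'|=\eta'$, is a submersion on a dense open set. So the pairs $\langle z,z'\rangle$ fill a set with nonempty interior in $B^2$. By analyticity the equality holds on all of $B^2$, which is impossible on the diagonal.
\end{proof}

\begin{proposition}
\label{crossproposition}
Let $\eps\in b$ and let $\langle x_0,x_1\rangle\in E_\eps$ be Cohen generic over $V$. The $F_{x_0}$-hull of every element of $p(x_1)$ belongs to $p(x_0)$.
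\end{proposition}

\begin{proof}
Elements of $p$ are their own hulls, and free colored flats have free hulls. Consider a special pair $\langle W,c\rangle$ with $W=[g_t(B_{x_1,\eta})]$, and let $Z=W^{F_{x_0}}$. The set $\{z\colon [g_t(B_{z,\eta})]\subseteq Z\}$ is semialgebraic over $F_{x_0}$ and contains $x_1$. The point $x_1$ is Cohen generic over $V[x_0]$ in the sphere of radius $\eps$ around $x_0$. Hence this set contains a relatively open neighborhood $N$ of $x_1$ in the sphere.

If $\eta>0$, then $\bigcup_{z\in N}B_{z,\eta}$ has nonempty interior by Fact~\ref{analysisfact}(1). By analyticity $[g_t(B)]\subseteq Z$. So $\langle Z,c\rangle$ is free and belongs to $p(x_0)$.

If $\eta=0$, then $x_1\in B$, and $N\cap B$ is a nonempty open subset of the connected manifold $B_{x_0,\eps}$. By analyticity $[g_t(B_{x_0,\eps})]\subseteq Z$. The left side is an $F_{x_0}$-flat containing $W$, so equality holds. Thus $\langle Z,c\rangle$ is a special pair of $p(x_0)$.
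\end{proof}

\begin{proof}[Proof of Theorem~\ref{posettheorem}(2)]
Let $\eps\in b$ and let $\langle x_0,x_1\rangle\in E_\eps$ be Cohen generic over $V$. Let $V[G_0],V[G_1]$ be independent modulo this pair, and let $q_i\leq p(x_i)$ be conditions in $V[G_i]$, with supports $K_i$. Let $\langle W,c\rangle\in q_1$. Its $F_{x_1}$-hull is in $p(x_1)$ by the definition of the ordering. By Propositions~\ref{hullproposition} and~\ref{crossproposition},
$$\langle W^{K_0},c\rangle=\langle (W^{F_{x_1}})^{F_{x_0}},c\rangle\in p(x_0)\subseteq q_0.$$
The same holds with the indices exchanged. By Proposition~\ref{compatibilityproposition}, the conditions $q_0$ and $q_1$ are compatible.
\end{proof}

\end{document}
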